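# Explicit Quantum Measurements with Optimal Distinguishing Power and Almost Minimal Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniform (Haar) measurement on $\mathbb C^d$ is, in the worst case, the best single measurement for distinguishing quantum states, but it has a continuum of outcomes. We give a deterministic polynomial time construction of a measurement with $d^{2+o(1)}$ outcomes that distinguishes *every* pair of states at least $1-\varepsilon$ times as well. The exponent $2$ is optimal, and the measurement has a quantum circuit of size $\mathrm{polylog}(d)$. Previous explicit constructions were based on $4$-designs, which need $\Omega(d^4)$ outcomes and lose a constant factor.

We also construct a measurement with $d^{5/2+o(1)}$ outcomes whose distinguishability norm is within a factor $1\pm\varepsilon$ of the uniform one. This partially derandomizes a theorem of Aubrun and Lancien. Both constructions sketch a matrix along a random line, using expander mixing for matrix-valued functions in place of fourth moments.

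## 1 Introduction

### 1.1 Background

A measurement, or POVM, on $\mathbb C^d$ is a family $\mathsf M=(M_\omega)$ of positive semidefinite matrices summing to the identity. On a state $\rho$ it returns the outcome $\omega$ with probability $\operatorname{tr}(M_\omega\rho)$. Matthews, Wehner and Winter [MWW09] associate with it the *distinguishability norm* on Hermitian matrices,
$$\|A\|_{\mathsf M}=\sum_\omega|\operatorname{tr}(M_\omega A)|.$$
Thus $\|\rho-\sigma\|_{\mathsf M}$ is the $\ell_1$ distance between the outcome distributions of $\rho$ and $\sigma$.

When the measurement must be fixed before the states are known, the benchmark is the *uniform POVM* $\mathsf U$. Its norm is $\|A\|_{\mathsf U}=d\,\mathbb E|\langle u,Au\rangle|$, where $u$ is a Haar random unit vector. It has the best worst-case performance [MWW09], and $\|\rho-\sigma\|_{\mathsf U}$ is within a constant factor of the Frobenius distance. Bounds of this kind for random measurements arose in work on the hidden subgroup problem [Sen06].

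A POVM that separates all pairs of states has at least $d^2$ outcomes, since its elements must span the Hermitian matrices. Aubrun and Lancien [AL16] proved that a *random* POVM with $O_\varepsilon(d^2)$ outcomes approximates $\|\cdot\|_{\mathsf U}$ within $1\pm\varepsilon$. Derandomization is left as an open entry in their dictionary between zonoids and POVMs.

Explicit constructions have relied on designs. Ambainis and Emerson [AE07] showed that approximate $4$-designs match $\|\cdot\|_{\mathsf U}$ up to a constant, and such designs with $O(d^4)$ points can be found deterministically (see [AL16]). No smaller $4$-design exists. The $2$-designs can have $O(d^2)$ points, but they are too weak: a complete set of mutually unbiased bases distinguishes some orthogonal pure states with advantage only $O(1/d)$ [AE07]. This leaves the following question.

> *Is there an explicit measurement with close to $d^2$ outcomes that distinguishes states as well as the uniform one?*

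We show that there is.

### 1.2 Main Results

Throughout, $\varepsilon\in(0,1)$ is a constant and $d\ge4$. *Explicit* means computable deterministically in time $\mathrm{poly}(d)$. The notation $\tilde O(\cdot)$ hides a factor $2^{O_\varepsilon((\log\log d)^2)}=d^{o(1)}$.

**Theorem 1.1 (Main I).** *There is an explicit rank-one POVM $\mathsf M$ on $\mathbb C^d$ with $\tilde O(d^2)$ outcomes such that, for every Hermitian $A$,*
$$\|A\|_{\mathsf M}\ge(1-\varepsilon)\|A\|_{\mathsf U}.$$
*Moreover, $\mathsf M$ is implemented by a quantum circuit of size $\mathrm{polylog}(d)$.*

A lower bound is all that state discrimination requires. The approximation in [AL16] also includes an upper bound, which we obtain with more outcomes.

**Theorem 1.2 (Main II).** *There is an explicit rank-one POVM $\mathsf M$ on $\mathbb C^d$ with $\tilde O(d^{5/2})$ outcomes such that, for every Hermitian $A$,*
$$(1-\varepsilon)\|A\|_{\mathsf U}\le\|A\|_{\mathsf M}\le(1+\varepsilon)\|A\|_{\mathsf U}.$$

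Theorem 1.2 improves on $4$-designs in both size and accuracy. It falls short of the exponent $2$ attained by random POVMs.

### 1.3 Applications

**State distinction.** The first application is the guarantee of [Sen06, AE07], now with an outcome of only $(2+o(1))\log_2 d$ bits.

**Corollary 1.3.** *The POVM of Theorem 1.1 satisfies $\|\rho-\sigma\|_{\mathsf M}\ge\frac{1-\varepsilon}{3}\|\rho-\sigma\|_2$ for all states $\rho,\sigma$.*

**Optimality.** No measurement, of any size, does noticeably better in the worst case. This remains true when the spectrum of $\rho-\sigma$ is known in advance.

**Corollary 1.4.** *Let $\mathsf M$ be the POVM of Theorem 1.1. For every POVM $\mathsf M'$ and Hermitian $A$,*
$$\min_{T\text{ unitary}}\|T^*AT\|_{\mathsf M}\ \ge\ (1-\varepsilon)\min_{T\text{ unitary}}\|T^*AT\|_{\mathsf M'}.$$

**Local measurements.** Both theorems extend to several parties who measure separately.

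**Corollary 1.5.** *If $\mathsf M_1,\dots,\mathsf M_m$ are given by Theorem 1.1, then $\|A\|_{\mathsf M_1\otimes\cdots\otimes\mathsf M_m}\ge(1-\varepsilon)^m\|A\|_{\mathsf U\otimes\cdots\otimes\mathsf U}$. If they are given by Theorem 1.2, the upper bound with factor $(1+\varepsilon)^m$ holds as well.*

### 1.4 Techniques

For a standard complex Gaussian vector $g$ we have $\|A\|_{\mathsf U}=\mathbb E|\langle g,Ag\rangle|$. The task is therefore to simulate Gaussian quadratic forms with about $2\log d$ random bits.

**A first approach.** Linear forms can be handled with about $\log d$ bits, using Indyk's embedding of $\ell_2$ into $\ell_1$ [Ind07] in the form given by Fawzi, Hayden and Sen [FHS13]. Two independent samples then handle a bilinear form. However, a quadratic form only becomes Gaussian after many samples are combined, and we can afford just two independent ones.

**Compressors.** We replace each sample by its whole neighborhood in an expander. This gives a random $d\times d^{o(1)}$ matrix $W$ such that $W^*X$ has nearly the same singular values as $X$, for any fixed $X$. The proof uses the fact that the spectral bound of an expander holds for functions with values in any Hilbert space, as in the operator-valued mixing lemmas of [CMR13, JMRW22]. The guarantee is a form of approximate matrix multiplication [Sar06].

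**Pairwise independence.** We concatenate *pairwise* independent compressors into a matrix $S$ and study the two-sided sketch $S^*AS$ (cf. [AN13]). We split $A$ into large and small eigenvalues, as in [DKN10]. Every estimate then involves only one or two compressors at a time. It follows that the off-diagonal blocks of $S^*AS$ reproduce the law of $\langle g,Ag\rangle-\operatorname{tr}A$.

**Diagonal blocks.** These blocks can be very large. For Theorem 1.1, we make their contribution an almost independent shift with the correct mean. By convexity, such a shift can only help. For Theorem 1.2, we make them small by conjugating with a few deterministically chosen unitaries.

### 1.5 Discussion

**The two-sided exponent.** Whether Theorem 1.2 holds with $d^{2+o(1)}$ outcomes remains open. Our extra factor $\sqrt d$ is the number of unitaries needed to suppress the diagonal blocks.

**The overhead.** The factor hidden in $\tilde O$ comes from [FHS13]. A version of Theorem 1.2 with $O(d^2)$ outcomes would give an explicit constant-distortion embedding of $\ell_2^n$ into $\ell_1^{O(n)}$, which is a long-standing open problem. We have not optimized the dependence on $\varepsilon$.

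### 1.6 Outline

Section 2 collects facts about Gaussian quadratic forms. Section 3 builds compressors and analyzes the off-diagonal blocks. Section 4 proves Theorem 1.1. Section 5 uses that construction as an inner measurement to prove Theorem 1.2. Section 6 proves the corollaries.

## 2 Preliminaries

**Notation.** We write $\|\cdot\|_2$ for the Frobenius norm and $\|\cdot\|_{\rm op}$ for the operator norm. For Hermitian $A$, let
$$\|A\|_\star^2=\|A\|_2^2+(\operatorname{tr}A)^2 .$$
The vector $g$ is a standard complex Gaussian, with $\mathbb E\,gg^*=I$. Constants in $O(\cdot)$ are absolute unless a subscript says otherwise. The parameter $\delta>0$ is a small constant depending only on $\varepsilon$, and $1/\delta$ is an integer.

**Measurements as random vectors.** Call a random vector $z$ *isotropic* if $\mathbb E\,zz^*=I$. If $z$ takes the value $z_\omega$ with probability $p_\omega$, then $(p_\omega z_\omega z_\omega^*)$ is a POVM whose norm is $\mathbb E|\langle z,Az\rangle|$.

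The length and direction of $g$ are independent, so $\|A\|_{\mathsf U}=\mathbb E|\langle g,Ag\rangle|$. In particular, padding $A$ with zeros does not change $\|A\|_{\mathsf U}$. We may therefore assume that $d$ is a power of $4$, and afterwards discard the extra coordinates of $z$.

**Fact 2.1** (see [AE07, AL16]). *We have $\|A\|_\star/5\le\|A\|_{\mathsf U}\le\|A\|_\star$. If $\operatorname{tr}A=0$, then $\|A\|_{\mathsf U}\ge\|A\|_2/3$.*

*Proof.* Let $Q=\langle g,Ag\rangle$. By Wick's formula, $\mathbb EQ^m=\sum_{\pi\in S_m}\prod_{c}\operatorname{tr}A^{|c|}$, where $c$ ranges over the cycles of $\pi$. Hence $\mathbb EQ^2=\|A\|_\star^2$ and $\mathbb EQ^4\le24\|A\|_\star^4$. If $\operatorname{tr}A=0$, only the nine derangements contribute to $\mathbb EQ^4$. Now use $(\mathbb EQ^2)^{3/2}(\mathbb EQ^4)^{-1/2}\le\mathbb E|Q|\le(\mathbb EQ^2)^{1/2}$. ∎

**Fact 2.2.** *Let $x$ have $4$-wise independent coordinates with $\mathbb Ex_i=0$, $\mathbb E|x_i|^2=1$ and $\mathbb E|x_i|^4\le3$. Then $\mathbb E\|Xx\|^4\le3\|X\|_2^4$ for every matrix $X$.*

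*Proof.* Let $G=X^*X$. Expanding gives $\mathbb E\langle x,Gx\rangle^2\le(\operatorname{tr}G)^2+2\|G\|_2^2\le3(\operatorname{tr}G)^2$. ∎

**Gaussian quadratic forms.** For Hermitian $A$ and real $c$, define
$$Q_A=\langle g,Ag\rangle-\operatorname{tr}A,\qquad \varphi_A(\xi)=\mathbb Ee^{\mathrm i\xi Q_A},\qquad\Phi_A(c)=\mathbb E|Q_A+c| .$$
Both $\varphi_A$ and $\Phi_A$ depend only on the nonzero eigenvalues of $A$. The function $\Phi_A$ is convex, and $\|A\|_{\mathsf U}=\Phi_A(\operatorname{tr}A)$. Since $\mathbb EQ_A^2=\|A\|_2^2$,
$$|\Phi_A(c)-\Phi_B(c')|\le\|A-B\|_2+|c-c'|.\tag{1}$$

**Lemma 2.3.** *Let $B,C$ be Hermitian matrices of the same size, with $\|C\|_2\le1$. Put $\beta=\big|\|B\|_2^2-\|C\|_2^2\big|$. For all $\xi>0$,*
$$|\varphi_B(\xi)-\varphi_C(\xi)|\le2(\xi^2+\xi^3)\big(\|B-C\|_{\rm op}+\beta\big).$$

*Proof.* A centered random variable $Z$ satisfies $|\mathbb Ee^{\mathrm i\xi Z}-1|\le\xi^2\mathbb EZ^2/2$. If $\beta\ge1$, the left side is therefore at most $\xi^2(2+\beta)/2\le2\beta\xi^2$.

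Suppose $\beta<1$. Diagonalizing $B$ gives
$$\varphi_B(\xi)=\exp\!\big(-\xi^2\|B\|_2^2/2+\operatorname{tr}\psi(\xi B)\big),\qquad\psi(x)=-\mathrm ix-\log(1-\mathrm ix)+x^2/2 .$$
Here $\psi'(x)=-\mathrm ix^2/(1-\mathrm ix)$, so $|\psi'(x)|\le x^2$ for real $x$. For $s\in[0,1]$, the matrix $C_s=C+s(B-C)$ has $\|C_s\|_2^2\le2$. Thus
$$\Big|\frac{d}{ds}\operatorname{tr}\psi(\xi C_s)\Big|=\xi\,\big|\operatorname{tr}\big(\psi'(\xi C_s)(B-C)\big)\big|\le2\xi^3\|B-C\|_{\rm op}.$$
The two exponents differ by at most $\beta\xi^2/2+2\xi^3\|B-C\|_{\rm op}$. Both lie in the closed left half-plane, where $\exp$ is $1$-Lipschitz. ∎

**Lemma 2.4.** *Let $\mu$ be a random probability measure on $\mathbb R$ with finite first moment and characteristic function $\hat\mu$. Suppose that $\eta\le1$ and $\mathbb E|\hat\mu(\xi)-\varphi_A(\xi)|\le\eta(\xi^2+\xi^3)$ for all $\xi>0$. Then*
$$\mathbb E\sup_c\Big|\int|x+c|\,d\mu(x)-\Phi_A(c)\Big|\le3\eta^{1/3}.$$

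*Proof.* Since $|x|=\frac2\pi\int_0^\infty(1-\cos\xi x)\,\xi^{-2}d\xi$, the supremum is at most $\frac2\pi\int_0^\infty|\hat\mu-\varphi_A|\,\xi^{-2}d\xi$. Use the hypothesis for $\xi\le\eta^{-1/3}$, and $|\hat\mu-\varphi_A|\le2$ for larger $\xi$. ∎

## 3 Sketching Quadratic Forms via Expander Neighborhoods

### 3.1 Compressors

**Definition 3.1.** Let $(W_p)_{p\in\Pi}$ be $d\times D$ matrices with $\|W_p\|_2^2=d$ and $\mathbb E_pW_pW_p^*=I$, where $p$ is uniform in $\Pi$. The family is a *$\delta$-compressor* if, for every $m$ and every matrix $X$ with $dm$ rows, the matrix $X_p=(W_p^*\otimes I_m)X$ satisfies
$$\mathbb E_p\big|\|X_p\|_2^2-\|X\|_2^2\big|\le\delta\|X\|_2^2,\qquad\mathbb E_p\|X_p^*X_p-X^*X\|_2\le\delta\|X\|_2^2 .$$

**Lemma 3.2.** *Let $(W_p)$ be a $\delta$-compressor. Then $(W_p\otimes W_{p'})_{(p,p')\in\Pi^2}$ is a $2\delta$-compressor. Moreover, for independent $p,p'$ and every $d\times d$ matrix $X$,*
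$$\mathbb E\big|\|W_p^*XW_{p'}\|_2^2-\|X\|_2^2\big|\le2\delta\|X\|_2^2,\tag{2}$$
$$\mathbb E\|W_p^*XW_{p'}\|_{\rm op}^2\le\|X\|_{\rm op}^2+2\delta\|X\|_2^2.\tag{3}$$

*Proof.* We have $\mathbb E\|X_p\|_2^2=\|X\|_2^2$ and $\|X_p\|_{\rm op}^2\le\|X\|_{\rm op}^2+\|X_p^*X_p-X^*X\|_2$. So the errors of successive independent compressions add. For the first claim, compress one tensor factor and then the other. For (2) and (3), compress $X$ and then $(W_p^*X)^*$. ∎

### 3.2 Instantiating the Construction

We need two known results. The first is stated in a weaker form than the original.

**Theorem 3.3** ([FHS13, Theorem 2.16]). *Fix $\gamma\in(0,1)$. For all large $n$ there are $t\le2^{O_\gamma(\log^2n)}$ unitaries $U_1,\dots,U_t$ on $n$ qubits and an integer $b=O_\gamma(\log^2n)$ with the following property. For every state $\rho$, let $\nu_h$ be the distribution obtained by measuring the first $n-b$ qubits of $U_h\rho U_h^*$ in the standard basis. Then the total variation distance of $\nu_h$ from uniform, averaged over $h$, is at most $\gamma$. A circuit for $U_h$ is computable from $h$ in time $\mathrm{poly}(n)$.*

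**Theorem 3.4** ([AGHP92]). *For every $u$ and $\lambda\in(0,1)$ there are $\eta_1,\dots,\eta_D\in\mathbb F_2^u$, with $D=O(u^2/\lambda^2)$ a power of $2$, such that $|\mathbb E_e\chi(\eta_e)|\le\lambda$ for every nontrivial character $\chi$. Each $\eta_e$ is computable in time $\mathrm{poly}(u,\log D)$.*

**Lemma 3.5.** *For $d=2^n$ there is an explicit $\delta$-compressor of $d\times D$ matrices indexed by the field $\mathbb F_N$. Here $N$ and $D$ are powers of $2$, with $\max(d,6/\delta)\le N=\tilde O(d)$ and $D=\tilde O(1)$.*

*Proof.* Apply Theorem 3.3 with $\gamma=\delta/16$. List some of the unitaries twice, so that their number is a power of $2$. This at most doubles $\gamma$. Repeat the whole list if necessary so that $N=td\ge6/\delta$.

Identify the pairs $y=(h,x)\in[t]\times[d]$ with $\mathbb F_N$, and put $v_y=\sqrt d\,U_h^*|x\rangle$. Then $\|v_y\|^2=d$ and $\mathbb E_yv_yv_y^*=I$.

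For a state $\rho$, let $f(y)=\langle v_y,\rho v_y\rangle$ and $K=2^{b+1}$. If $f(h,x)>K$, then the first $n-b$ bits of $x$ have more than twice the uniform probability under $\nu_h$. The $\nu_h$-mass of such strings is at most twice the distance of $\nu_h$ from uniform. Hence
$$\mathbb Ef=1,\qquad\mathbb E\big[f\,\mathbf 1_{f>K}\big]\le\delta/4.\tag{4}$$
For the finitely many small $n$, the standard basis satisfies (4) with $K=d$.

Apply Theorem 3.4 to the additive group of $\mathbb F_N$ with $\lambda=\delta/(2\sqrt K)$. Define
$$W_y=D^{-1/2}\,[\,v_{y+\eta_1},\dots,v_{y+\eta_D}\,].$$
Clearly $\|W_y\|_2^2=d$ and $\mathbb E_yW_yW_y^*=I$.

Let $F$ be any function from $\mathbb F_N$ to a Hilbert space with $\|F(y)\|\le f(y)$. Its truncation $F'=F\,\mathbf 1_{f\le K}$ has $\mathbb E\|F'\|^2\le K$. Applying Parseval's identity to $F'$ and (4) to $F-F'$ gives
$$\mathbb E_y\big\|\mathbb E_eF(y+\eta_e)-\mathbb EF\big\|\le\lambda\sqrt K+2\cdot\delta/4=\delta.\tag{5}$$

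Finally, let $X$ have $dm$ rows and $\|X\|_2=1$. Take $\rho$ to be the partial trace of $XX^*$ over $\mathbb C^m$. The matrix $F(y)=X^*(v_yv_y^*\otimes I_m)X$ is positive semidefinite with trace $f(y)$, so $\|F(y)\|_2\le f(y)$. Also $\mathbb E_eF(y+\eta_e)=X_y^*X_y$ and $\mathbb EF=X^*X$. The two required bounds are (5) applied to $f$ and to $F$. ∎

### 3.3 The Off-Diagonal Blocks

Call a random tuple $(p_1,\dots,p_k)\in\Pi^k$ *spread* if it satisfies two conditions:

- for a uniformly random index $i$, the point $p_i$ is uniform;
- for a uniformly random pair $i\ne j$, the pair $(p_i,p_j)$ takes each value with probability at most $2/|\Pi|^2$.

The associated *sketch* is $S=k^{-1/2}[W_{p_1},\dots,W_{p_k}]$. It satisfies $\mathbb E\,SS^*=I$. The matrix $H=S^*AS$ has blocks $H_{ij}=W_{p_i}^*AW_{p_j}/k$. We write $H=H^{\rm diag}+H^{\rm off}$, where $H^{\rm diag}$ keeps the blocks with $i=j$.

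**Lemma 3.6.** *Let $S$ be the sketch of a $\delta$-compressor along a spread tuple with $k\ge1/\delta$. If $A$ is Hermitian and $\|A\|_2\le1$, then for all $\xi>0$,*
$$\mathbb E|\varphi_{H^{\rm off}}(\xi)-\varphi_A(\xi)|\le28\,\delta^{1/3}(\xi^2+\xi^3).$$

*Proof.* We bound the two quantities appearing in Lemma 2.3. By (2) and spreadness,
$$\mathbb E\big|\|H^{\rm off}\|_2^2-\|A\|_2^2\big|\le4\delta+1/k\le5\delta.\tag{6}$$

Put $\tau=\delta^{1/3}$. Write $A=A_0+A_1$, where $A_0$ carries the eigenvalues of modulus greater than $\tau$. Then $\|A_1\|_{\rm op}\le\tau$ and $\operatorname{tr}|A_0|\le1/\tau$, and the rank $r$ of $A_0$ is at most $\tau^{-2}$. Let $H_0=S^*A_0S$ and $H_1=S^*A_1S$.

*Small eigenvalues.* The squared operator norm of a block matrix is at most the sum of the squared operator norms of its blocks. By (3),
$$\mathbb E\|H_1^{\rm off}\|_{\rm op}^2\le2(\tau^2+2\delta)\le6\tau^2 .$$

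*Diagonal blocks of $H_0$.* Let $X=|A_0|^{1/2}$. Then $\|W_p^*A_0W_p\|_{\rm op}\le\|W_p^*X\|_2^2$, so
$$\|H_0^{\rm diag}\|_{\rm op}\le\frac{\|X\|_2^2}{k}+\frac1k\sum_i\big|\|W_{p_i}^*X\|_2^2-\|X\|_2^2\big| .$$
The expectation of the right side is at most $2\delta/\tau\le2\tau$.

*Large eigenvalues.* Append $d$ zero columns to $S$, which only pads $H$ with zeros. Write $A_0=E\Lambda E^*$ with $E$ a $d\times r$ isometry. Let $S^*E=E'R$ be a polar decomposition, with $E'$ an isometry and $R\succeq0$. Then $H_0=E'R\Lambda RE'^*$.

Put $\alpha=\|R^2-I\|_{\rm op}$. Since $R^2=\frac1k\sum_iE^*W_{p_i}W_{p_i}^*E$, Definition 3.1 gives $\mathbb E\alpha\le\delta r\le\tau$. Moreover,
$$\|R\Lambda R-\Lambda\|_{\rm op}\le\|R-I\|_{\rm op}\,(\|R\|_{\rm op}+1)\le3\alpha .$$
For the last step, note that $\|R-I\|_{\rm op}\le\alpha$, which suffices when $\|R\|_{\rm op}\le2$. Otherwise the middle expression equals $\|R\|_{\rm op}^2-1\le\alpha$.

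Choose an isometry $V$ from $\mathbb C^d$ into the padded space with $VE=E'$, and put $C=VAV^*$. Then
$$\|H^{\rm off}-C\|_{\rm op}\le\|H_1^{\rm off}\|_{\rm op}+\|H_0^{\rm diag}\|_{\rm op}+3\alpha+\tau .$$
The expectation of the right side is at most $9\tau$. Since $\varphi_C=\varphi_A$ and $\|C\|_2=\|A\|_2$, Lemma 2.3 and (6) complete the proof. ∎

## 4 Dominating the Uniform POVM via Pairwise Independence

### 4.1 The Construction

Let $k=1/\delta$, and let $(W_y)_{y\in\mathbb F_N}$ be a $\delta^2$-compressor from Lemma 3.5. Fix distinct $t_1,\dots,t_k\in\mathbb F_N$. Make the following choices independently.

- **Points.** Choose $a,s\in\mathbb F_N$ uniformly and put $y_i=a+t_is$. These points are pairwise independent, and hence spread.
- **Signs.** For each $i$, choose $\sigma_i\in\{\pm1\}^D$ with $4$-wise independent coordinates. Concretely, identify $[D]$ with $\mathbb F_D$ and let $\beta(e)=(1,e,e^3)$, viewed as a bit string. Put $\sigma_i(e)=(-1)^{\langle r_i,\beta(e)\rangle}$ for a uniform bit string $r_i$.
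- **Phases.** For each $i$, choose $\theta_i$ uniformly in $\{\pm1,\pm\mathrm i\}$.

Define
$$w_i=W_{y_i}\sigma_i,\qquad z=\frac1{\sqrt k}\sum_{i=1}^k\theta_iw_i.\tag{7}$$
The vectors $w_i$ are isotropic, identically distributed and pairwise independent. The vector $z$ is isotropic, and its sample space has size $N^2(8D^2)^k=\tilde O(d^2)$.

Let $H=S^*AS$ for the sketch along $(y_i)$, and let $x=(\theta_1\sigma_1,\dots,\theta_k\sigma_k)$. Then
$$\langle z,Az\rangle=\langle x,H^{\rm off}x\rangle+Y,\qquad Y=\frac1k\sum_i\langle w_i,Aw_i\rangle.\tag{8}$$
The shift $Y$ has mean $\operatorname{tr}A$ and does not depend on the phases.

### 4.2 Averaging over the Phases

We show that the phases alone make the first term of (8) behave like $Q_A$.

**Lemma 4.1.** *Let $G$ be a fixed Hermitian block matrix with zero diagonal blocks, and put $\iota_i=\sum_j\|G_{ij}\|_2^2$. Let $\phi_\sigma(\xi)=\mathbb E_\theta\,e^{\mathrm i\xi\langle x,Gx\rangle}$. Then for $\xi>0$,*
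$$\mathbb E_\sigma|\phi_\sigma(\xi)-\varphi_G(\xi)|\le3\xi^2\Big(\sum_i\iota_i^2\Big)^{1/2}+14\,\xi^3\sum_i\iota_i^{3/2}.$$

*Proof.* For each $i$, write $\langle x,Gx\rangle=R_i+2\operatorname{Re}L_i$, where $L_i=\langle x_i,\sum_jG_{ij}x_j\rangle$ and $R_i$ does not involve $x_i$. Condition on the phases and apply Fact 2.2 twice. This gives $\mathbb E|L_i|^4\le9\iota_i^2$. The same bound holds when some blocks of $x$ are replaced by independent Gaussians.

We first compare $\mathbb E_\sigma\phi_\sigma$ with $\varphi_G$ by Lindeberg's method, replacing one block at a time by a Gaussian. Both kinds of block satisfy $\mathbb Ex_i=0$, $\mathbb Ex_ix_i^*=I$ and $\mathbb Ex_ix_i^{\mathsf T}=0$. The Taylor expansions in $L_i$ therefore agree to second order. The $i$-th replacement costs at most
$$2\cdot\frac{(2\xi)^3}{6}\,(9\iota_i^2)^{3/4}\le14\,\xi^3\iota_i^{3/2}.$$

Next we show that $\phi_\sigma$ concentrates. Averaging over $\theta_i$ removes the first order term, so $|\mathbb E_{\theta_i}e^{2\mathrm i\xi\operatorname{Re}L_i}-1|\le\xi^2|L_i|^2$. Thus $\phi_\sigma$ is within $\xi^2\,\mathbb E_\theta|L_i|^2$ of $\mathbb E_\theta e^{\mathrm i\xi R_i}$, which does not depend on $\sigma_i$. The Efron–Stein inequality gives
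$$\operatorname{Var}_\sigma\phi_\sigma\le\xi^4\sum_i\mathbb E|L_i|^4\le9\xi^4\sum_i\iota_i^2 .\qquad∎$$

**Proposition 4.2.** *For every Hermitian $A$, the vector (7) satisfies*
$$\Big|\,\mathbb E|\langle z,Az\rangle|-\mathbb E\,\Phi_A(Y)\Big|\le O(\delta^{1/9})\,\|A\|_2 .$$

*Proof.* By homogeneity assume $\|A\|_2=1$. Condition on the points and use the notation of Lemma 4.1 with $G=H^{\rm off}$. Let
$$\zeta=\sum_i\Big|\iota_i-\frac{k-1}{k^2}\Big| .$$
By (2), $\mathbb E\zeta\le2\delta^2$.

If $\zeta\le\delta$, then every $\iota_i$ is at most $2\delta$. Lemma 4.1 then gives
$$\mathbb E_\sigma|\phi_\sigma-\varphi_G|\le\sqrt\delta\,(6\xi^2+40\xi^3).$$

Now suppose $\zeta>\delta$. The form $\langle x,Gx\rangle$ is centered for each $\sigma$, and its second moment averaged over $\sigma$ is $\|G\|_2^2\le1+\zeta$. Comparing both characteristic functions with $1$ gives
$$\mathbb E_\sigma|\phi_\sigma-\varphi_G|\le\xi^2(1+\zeta)\le2\xi^2\zeta/\delta .$$
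This case contributes at most $4\delta\xi^2$ to the expectation over the points.

Combining the two cases with Lemma 3.6, we obtain
$$\mathbb E_{y,\sigma}|\phi_\sigma(\xi)-\varphi_A(\xi)|\le68\,\delta^{1/3}(\xi^2+\xi^3).$$
Apply Lemma 2.4 to the law of $\langle x,H^{\rm off}x\rangle$ conditioned on $(y,\sigma)$. Its bound is uniform in $c$, and $Y$ is a function of $(y,\sigma)$. So we may take $c=Y$, and the claim follows from (8). ∎

### 4.3 Proof of Theorem 1.1

**The inequality.** By Jensen's inequality,
$$\mathbb E\,\Phi_A(Y)\ge\Phi_A(\operatorname{tr}A)=\|A\|_{\mathsf U}.$$
Proposition 4.2 and Fact 2.1 give $\mathbb E|\langle z,Az\rangle|\ge(1-O(\delta^{1/9}))\|A\|_{\mathsf U}$. It remains to take $\delta$ to be a small constant times $\varepsilon^9$.

**The circuit.** Let $\Omega$ be the set of seeds $\omega=(a,s,r,\theta)$. We implement the isometry $\psi\mapsto|\Omega|^{-1/2}\sum_\omega z_\omega^*\psi\,|\omega\rangle$ and then measure in the standard basis. Note that
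$$z_\omega^*\psi=(kD)^{-1/2}\sum_{i,e}\bar\theta_i\,\sigma_i(e)\,v_{a+t_is+\eta_e}^*\psi .$$

1. Prepare a uniform superposition over $h$ and apply $U_h$, controlled on $h$. This produces $N^{-1/2}\sum_yv_y^*\psi\,|y\rangle$.
2. Prepare uniform superpositions over $s$, $i$ and $e$. Replace $y$ by $a=y-t_is-\eta_e$.
3. The function $(r,\theta)\mapsto\bar\theta_i\sigma_i(e)$ is a character of the group $\mathbb Z_2^{k(1+2\log_2D)}\times\mathbb Z_4^k$. Its label and the pair $(i,e)$ are efficiently computable from each other. Reversibly replace $(i,e)$ by this label, and apply the Fourier transform of the group.

Each step uses $\mathrm{polylog}(d)$ gates. ∎

## 5 Two-Sided Approximation via Lines in a Plane

**Section outline.** An upper bound requires $Y$ to be close to $\operatorname{tr}A$. Conjugating by a random unitary achieves this, and Section 5.1 shows how to choose few such unitaries deterministically. Applied directly to (7), this would cost a factor of about $d$. So in Section 5.2 we first reduce the dimension to about $\sqrt d$. In Section 5.3 we apply (7) inside each sketch, with one unitary per sketch.

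### 5.1 Choosing Unitaries Deterministically

For $m$ a power of $2$, there is an explicit unitary $2$-design $\mathcal T_m$ on $\mathbb C^m$ with at most $m^5$ elements [Cha05, CLLW16]. We use only the following consequence. For every vector $w$ and Hermitian $B$,
$$\mathbb E_{T\in\mathcal T_m}\langle Tw,BTw\rangle^2=\frac{\|w\|^4}{m(m+1)}\,\|B\|_\star^2.\tag{9}$$

The next lemma derandomizes a matrix Chernoff bound in the manner of [WX08], using the potential function of [Tro12].

**Lemma 5.1.** *Let $q_{j,T}$, for $j\in[J]$ and $T\in\mathcal T$, be nonnegative quadratic forms on the $d\times d$ Hermitian matrices. Suppose that for all $A$,*
$$q_{j,T}(A)\le L\|A\|_\star^2\quad\text{for all }j,T,\qquad\mathbb E_{j,T}\,q_{j,T}(A)\le\mu\|A\|_\star^2 .$$
*Then one can find $T_1,\dots,T_J\in\mathcal T$ deterministically in time $\mathrm{poly}(d,J,|\mathcal T|)$ such that, for all $A$,*
$$\mathbb E_j\,q_{j,T_j}(A)\le\Big(2\mu+\frac{L(1+2\ln d)}{J}\Big)\|A\|_\star^2 .$$

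*Proof.* Let $X_{j,T}$ be the matrix of $q_{j,T}/L$ in a basis that is orthonormal for $\|\cdot\|_\star$. It is a $d^2\times d^2$ matrix with $0\preceq X_{j,T}\preceq I$.

For a fixed Hermitian $C$ and a random Hermitian $X$, [Tro12, Corollary 3.3] states that $\mathbb E\operatorname{tr}e^{C+X}\le\operatorname{tr}e^{C+\log\mathbb Ee^X}$. If $0\preceq X\preceq I$, then $e^X\preceq I+2X$, and so $\log\mathbb Ee^X\preceq2\,\mathbb EX$. Consider
$$\Psi_j=\operatorname{tr}\exp\Big(\sum_{i\le j}X_{i,T_i}+2\sum_{i>j}\mathbb E_TX_{i,T}\Big).$$
Given $T_1,\dots,T_{j-1}$, some choice of $T_j$ therefore has $\Psi_j\le\Psi_{j-1}$. By trying all choices with polynomial precision, we find one with $\Psi_j\le e^{1/J}\Psi_{j-1}$.

Since $\Psi_0\le d^2e^{2J\mu/L}$, the largest eigenvalue of $\sum_jX_{j,T_j}$ is at most $1+2\ln d+2J\mu/L$. Multiplying by $L/J$ gives the claim. ∎

### 5.2 The Outer Sketch

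**Proposition 5.2.** *There is an explicit list of $\tilde O(d^{3/2})$ matrices of size $d\times m$, where $m=\tilde O(\sqrt d)$ is a power of $2$, with the following properties. Every matrix $S$ in the list has $\|S\|_{\rm op}^2\le\sqrt d$, and a uniformly random one has $\mathbb E\,SS^*=I$. For every Hermitian $A$, the matrix $H=S^*AS$ satisfies*
$$\mathbb E\|H\|_\star^2\le2\|A\|_\star^2,\qquad\mathbb E\big|\|H\|_{\mathsf U}-\|A\|_{\mathsf U}\big|\le O(\delta^{1/9})\|A\|_\star .$$

*Proof.* Take a $\delta$-compressor $(W_y)_{y\in\mathbb F_N}$ on $\mathbb C^{\sqrt d}$ from Lemma 3.5, so that $N=\tilde O(\sqrt d)$. For a point $p=(x,y)$ of the plane $\mathbb F_N^2$, put $W_p=W_x\otimes W_y$. By Lemma 3.2 this is a $2\delta$-compressor on $\mathbb C^d$.

Let $\ell=\big((x,a+sx)\big)_{x\in\mathbb F_N}$ be a uniformly random non-vertical line. Two distinct random points of $\ell$ are uniform among pairs with different first coordinates. Hence $\ell$ is a spread tuple of length $N$. Its sketch $S_\ell$ has $m=ND^2$ columns. Since $W_yW_y^*\preceq\sqrt d\,I$,
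$$S_\ell S_\ell^*=\mathbb E_x\big[W_xW_x^*\otimes W_{a+sx}W_{a+sx}^*\big]\preceq\sqrt d\,I .$$

*Choosing the unitaries.* Define $q(A)=\mathbb E_p\|W_p^*AW_p\|_\star^2$. Both $\|W_p^*AW_p\|_2$ and $|\operatorname{tr}W_p^*AW_p|$ are at most $\sqrt d\,\|AW_p\|_2$. Therefore $q(A)\le2d\|A\|_2^2$.

We also have $q(A)=\mathbb E_{p,g}\langle W_pg,AW_pg\rangle^2$. By (9) and Fact 2.2, $\mathbb E_{T\in\mathcal T_d}\,q(T^*AT)\le3\|A\|_\star^2$.

Apply Lemma 5.1 with $J=\lceil2d(1+2\ln d)/(\delta N)\rceil$. Since $N\ge6/\delta$, we obtain $T_1,\dots,T_J$ with
$$\mathbb E_j\,q(T_j^*AT_j)\le(6+\delta N)\|A\|_\star^2\le2\delta N\|A\|_\star^2.\tag{10}$$
Our list consists of the $JN^2=\tilde O(d^{3/2})$ matrices $T_jS_\ell$.

*Analysis.* For fixed $j$, the $N$ diagonal blocks of $H$ are pairwise independent, and $\mathbb E\operatorname{tr}H=\operatorname{tr}A$. Hence (10) gives
$$\mathbb E\|H^{\rm diag}\|_2^2+\mathbb E(\operatorname{tr}H-\operatorname{tr}A)^2\le\frac1N\,\mathbb E_j\,q(T_j^*AT_j)\le2\delta\|A\|_\star^2.\tag{11}$$
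Summing over pairs of points with different first coordinates, and then over all pairs, gives
$$\mathbb E\|H^{\rm off}\|_2^2\le\mathbb E_{j,p,p'}\|W_p^*T_j^*AT_jW_{p'}\|_2^2=\|A\|_2^2 .$$
Together with (11), this yields $\mathbb E\|H\|_\star^2\le(1+2\delta)\|A\|_\star^2$.

Finally, by (1),
$$\big|\|H\|_{\mathsf U}-\|A\|_{\mathsf U}\big|\le\|H^{\rm diag}\|_2+|\operatorname{tr}H-\operatorname{tr}A|+\big|\Phi_{H^{\rm off}}(\operatorname{tr}A)-\Phi_A(\operatorname{tr}A)\big| .$$
By (11), the first two terms have expectation $O(\sqrt\delta)\|A\|_\star$. For the third, apply Lemmas 3.6 and 2.4 to each $T_j^*AT_j$, rescaled to unit Frobenius norm. Its expectation is $O(\delta^{1/9})\|A\|_2$. ∎

### 5.3 Proof of Theorem 1.2

Let $z'$ be the vector (7) in dimension $m$. Let $w$ be distributed like its summands $w_i$, and let $D'=\tilde O(1)$ be the number of columns of its compressor. For Hermitian $B$ on $\mathbb C^m$, put $q'(B)=\mathbb E\langle w,Bw\rangle^2$.

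By pairwise independence, the shift $Y$ for the matrix $B$ has variance at most $\delta\,q'(B)$. Proposition 4.2 and (1) then give
$$\Big|\,\mathbb E|\langle z',Bz'\rangle|-\|B\|_{\mathsf U}\Big|\le O(\delta^{1/9})\|B\|_2+\sqrt{\delta\,q'(B)}.\tag{12}$$
The vector $w$ is isotropic and $\|w\|^2\le mD'$, so $q'(B)\le mD'\|B\|_2^2$. By (9) and Fact 2.2, $\mathbb E_{T\in\mathcal T_m}\,q'(T^*BT)\le3\|B\|_\star^2$.

Repeat the whole list of Proposition 5.2 until its length $J'$ is at least $mD'd\,(1+2\ln d)$. We still have $J'=\tilde O(d^{3/2})$. Call the matrices $S_1,\dots,S_{J'}$, and write $H_j=S_j^*AS_j$. Note that $\|H_j\|_2^2\le d\|A\|_2^2$.

The forms $q_{j,T}(A)=q'(T^*H_jT)$ thus satisfy the hypotheses of Lemma 5.1 with $L=mD'd$ and $\mu=6$. We obtain $T'_1,\dots,T'_{J'}\in\mathcal T_m$ such that, for all $A$,
$$\mathbb E_j\,q'(T_j'^*H_jT'_j)\le13\|A\|_\star^2.\tag{13}$$

Our random vector is $z=S_jT'_jz'$, with $j$ uniform and independent of $z'$. It is isotropic, and its sample space has size $J'\cdot\tilde O(m^2)=\tilde O(d^{5/2})$.

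Apply (12) to $B=T_j'^*H_jT'_j$ and average over $j$. By Cauchy–Schwarz, (13) and Proposition 5.2,
$$\Big|\,\mathbb E|\langle z,Az\rangle|-\|A\|_{\mathsf U}\Big|\le O(\delta^{1/9})\|A\|_\star .$$
By Fact 2.1, this is at most $\varepsilon\|A\|_{\mathsf U}$ when $\delta$ is a small constant times $\varepsilon^9$. ∎

## 6 Some Applications

**Proof of Corollary 1.3.** Apply Theorem 1.1 and Fact 2.1 to the traceless matrix $\rho-\sigma$. ∎

**Proof of Corollary 1.4.** We use the averaging argument of [MWW09]. Split the elements of $\mathsf M'$ into rank-one terms $\alpha_\omega u_\omega u_\omega^*$, where the $u_\omega$ are unit vectors and $\sum_\omega\alpha_\omega=d$. This can only increase the norm. For a Haar random unitary $T$,
$$\mathbb E_T\|T^*AT\|_{\mathsf M'}\le\sum_\omega\alpha_\omega\,\mathbb E_T|\langle Tu_\omega,ATu_\omega\rangle|=\|A\|_{\mathsf U}.$$
On the other hand, Theorem 1.1 gives $\|T^*AT\|_{\mathsf M}\ge(1-\varepsilon)\|A\|_{\mathsf U}$ for every $T$. ∎

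**Proof of Corollary 1.5.** As observed in [AL16], inequalities between distinguishability norms survive tensor products. Indeed, if $\mathsf N$ is given by an isotropic vector $z$, then
$$\|A\|_{\mathsf M\otimes\mathsf N}=\mathbb E_z\big\|(I\otimes z)^*A(I\otimes z)\big\|_{\mathsf M}.$$
Use this identity to replace the factors $\mathsf M_i$ by $\mathsf U$ one at a time. ∎

## References

- [AE07] A. Ambainis and J. Emerson. Quantum $t$-designs: $t$-wise independence in the quantum world. CCC 2007. arXiv:quant-ph/0701126.
- [AGHP92] N. Alon, O. Goldreich, J. Håstad and R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Structures & Algorithms* 3, 1992.
- [AL16] G. Aubrun and C. Lancien. Zonoids and sparsification of quantum measurements. *Positivity* 20, 2016. arXiv:1309.6003.
- [AN13] A. Andoni and H. L. Nguyen. Eigenvalues of a matrix in the streaming model. SODA 2013.
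- [Cha05] H. F. Chau. Unconditionally secure key distribution in higher dimensions by depolarization. *IEEE Transactions on Information Theory* 51, 2005.
- [CLLW16] R. Cleve, D. Leung, L. Liu and C. Wang. Near-linear constructions of exact unitary 2-designs. *Quantum Information & Computation* 16, 2016.
- [CMR13] S. Chen, C. Moore and A. Russell. Small-bias sets for nonabelian groups. APPROX-RANDOM 2013.
- [DKN10] I. Diakonikolas, D. Kane and J. Nelson. Bounded independence fools degree-2 threshold functions. FOCS 2010.
- [FHS13] O. Fawzi, P. Hayden and P. Sen. From low-distortion norm embeddings to explicit uncertainty relations and efficient information locking. *Journal of the ACM* 60, 2013. arXiv:1010.3007.
- [Ind07] P. Indyk. Uncertainty principles, extractors, and explicit embeddings of $\ell_2$ into $\ell_1$. STOC 2007.
- [JMRW22] F. G. Jeronimo, T. Mittal, S. Roy and A. Wigderson. Almost Ramanujan expanders from arbitrary expanders via operator amplification. FOCS 2022.
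- [MWW09] W. Matthews, S. Wehner and A. Winter. Distinguishability of quantum states under restricted families of measurements with an application to quantum data hiding. *Communications in Mathematical Physics* 291, 2009. arXiv:0810.2327.
- [Sar06] T. Sarlós. Improved approximation algorithms for large matrices via random projections. FOCS 2006.
- [Sen06] P. Sen. Random measurement bases, quantum state distinction and applications to the hidden subgroup problem. CCC 2006.
- [Tro12] J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics* 12, 2012.
- [WX08] A. Wigderson and D. Xiao. Derandomizing the Ahlswede–Winter matrix-valued Chernoff bound using pessimistic estimators, and applications. *Theory of Computing* 4, 2008.
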